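# The discriminant complement of an arbitrary isolated hypersurface singularity

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $f$ be a holomorphic function germ with an isolated critical point. We write $G(f)$ for the local fundamental group of the discriminant complement in a versal unfolding of $f$. The monodromy of the Milnor fibre is a representation of this group.

For the simple singularities Brieskorn [B1] identified $G(f)$ with an Artin group, and in [B2] he asked for $G(f)$ in general. Van der Lek [vdL] treated the simply elliptic and cusp singularities. Lönne [L1] gave a presentation for all Brieskorn–Pham polynomials $x_1^{l_1+1}+\dots+x_n^{l_n+1}$. He extended it in [L2] to plane curve germs of the topological type of $y^3+x^\nu$, and Baader and Lönne [BL] recast the case of two variables in terms of positive braids. We know of no presentation that applies to all singularities.

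More is known about the intersection form. Gabrielov [G] computed it for arbitrary $f$ from a hyperplane section and the polar curve.

We prove the counterpart of Gabrielov's theorem for $G(f)$. The Main Theorem in section 1 obtains $G(f)$ from the group of a hyperplane section by adding explicit generators and relations, which are read off the Cerf diagram. It applies to every isolated hypersurface singularity, in any dimension, and has the following consequence.

**Theorem A.** *Let $f$ be any isolated hypersurface singularity, with Milnor number $\mu$. Then $G(f)$ has a presentation on the $\mu$ elements of a geometric basis with $\mu-1$ braid relations and $\binom{\mu-1}{2}$ commutation relations, each between two conjugates of generators.*

These are the numbers familiar from Artin's presentation of the braid group. The count is an improvement even for Brieskorn–Pham polynomials, where [L1] uses one relation for each pair of vertices of the Dynkin diagram and a further one for each triangle.

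Three ideas come from earlier work. The comparison of $f$ with $f-\varepsilon z^2$ is Gabrielov's. The use of non-generic plane sections is Lönne's [L1, L2]. The foliation of section 2 is a version of Lê's carousel [Lê]. The new step is to fill the plane section with discs in such a way that the discriminant changes only at $\mu(f)-\mu(f|_{z=0})$ of them.

Section 1 introduces the polar data and states the Main Theorem. Section 2 constructs the foliation, and section 3 reduces the problem to a plane of parabolas. Section 4 cuts this plane into discs, and section 5 describes what happens at an exceptional disc. Section 6 completes the proof. Section 7 proves Theorem A and gives closed presentations for all suspensions and all homogeneous singularities.

## 1. polar data

Loops are composed from left to right. A geometric basis of a punctured disc is numbered so that its product is the positive boundary loop. A function is *Morse* if its critical points are non-degenerate and have distinct values. The group $G(f)$ is unchanged by right equivalence and by adding squares of new variables.

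Let $f(x,z)$ be a germ on $\mathbf C^n\times\mathbf C$, $n\ge0$, with an isolated singularity of Milnor number $\mu$. Assume that $f_0=f(x,0)$ has an isolated singularity too, of Milnor number $k$. For $n=0$ we put $k=1$ and $G(f_0)=\mathbf Z$.

The critical values of $f(\cdot,z)$ are Puiseux series
$$w_j(z)=c_jz^{\alpha_j}+\dots,\qquad c_j\ne0,\quad j=1,\dots,k.$$
Their graphs are the *sheets* of the *Cerf diagram* $\Delta$ in the $(z,w)$-plane. Counting the critical points of $f-tz$ gives $\mu=\sum(\alpha_j-1)$.

**Definition 1.1:** We call $f$ *prepared* if $f(\cdot,z)$ is Morse for small $z\ne0$ and all $\alpha_j>2$.

**Lemma 1.2.** *Every isolated singularity of multiplicity at least $3$ is right equivalent to a prepared one.*

*Proof:* For a generic linear coordinate $z$ the section $f_0$ has an isolated singularity, and the polar curve $\partial_xf=0$ is transversal to $z=0$, see [T]. Hence $|x|=O(|z|)$ on that curve, and $\alpha_j\geq3$.

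Now replace $f$ by $f+z^M\ell(x)$ with $\ell$ linear. For large $M$ this changes neither the right equivalence class, nor $f_0$, nor the $\alpha_j$. The function $f(\cdot,z)+\ell$ is Morse for generic $(z,\ell)$, and the map $(z,\ell)\mapsto(z,z^M\ell)$ is dominant. So a generic $\ell$ will do. □

From now on $f$ is prepared and $\varepsilon>0$ is small. Away from the origin, the parabola $w=\varepsilon z^2$ meets $\Delta$ in
$$r=\sum(\alpha_j-2)=\mu-k$$
points. Their $z$-coordinates are distinct and tend to $0$ with $\varepsilon$. We call them the *outer points*.

Outer points may have equal moduli or arguments, so we distort the polar coordinates slightly.

**Definition 1.3:** Let $\kappa$ be a homeomorphism of the $z$-disc which is the identity near $0$ and satisfies $|\log(\kappa(z)/z)|\le\gamma$. Here $\gamma>0$ is a small constant, depending only on $\alpha_{\min}$ and $\alpha_{\max}$. We call $h=|\kappa|$ the *height* and $\theta=\arg\kappa$ the *angle*. A *ray* is a curve of constant angle.

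We choose $\kappa$ so that the outer points $\omega_1,\dots,\omega_r$ have distinct heights and angles $0<\theta_1<\dots<\theta_r<2\pi$.

Fix $z_0>0$, very small compared with the outer points. Let $F$ be the fundamental group of the disc $|w|\le\varepsilon z_0^2$, punctured at the $w_j(z_0)$ and based at $\varepsilon z_0^2$. Let $\tau\in F$ be the boundary loop. The family $f(\cdot,z_0)-w$ defines a surjection $F\to G(f_0)$. We denote elements and their images by the same letters.

Let $z$ run from $z_0$ counterclockwise along its circle to the angle $\theta_i$, and then along the ray to $\omega_i$. The points $w_1(z),\dots,w_k(z),\varepsilon z^2$ stay distinct until the end, where $\varepsilon z^2$ merges with one of the others. Transport the short segment between these two points back to $z_0$. The result is an arc from the base point to a puncture. It can be taken inside the disc, as we shall see in Lemma 4.4.

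**Notation 1.4:** Let $e_i\in F$ be the meridian along this arc. Complete it to a geometric basis $e_{i1},\dots,e_{i,k-1},e_i$ of $F$.

**Main Theorem.** *If $f$ is prepared, then $G(f)$ is the quotient of the free product $G(f_0)*\langle b_1,\dots,b_r\rangle$ by the relations*
$$
\begin{aligned}
b_i\,e_i\,b_i&=e_i\,b_i\,e_i, && 1\le i\le r, &&(1)\\
[\,b_i,\;e_{il}\,]&=1, && 1\le i\le r,\ 1\le l<k, &&(2)\\
[\,b_i,\;\tau^{-1}b_j\tau\,]&=1, && 1\le i<j\le r. &&(3)
\end{aligned}
$$
*If $a_1,\dots,a_k$ is a geometric basis of $F$, then $b_1,\dots,b_r,a_1,\dots,a_k$ is, up to an inner automorphism, the image of a geometric basis for a Morsification of $f$.*

## 2. a carousel with holomorphic leaves

Put $Z=\{0<|z|<\rho\}$. A *leaf* will be the graph of a holomorphic function $L$ on the universal cover of $Z$.

**Lemma 2.1.** *Given $\gamma>0$, for small $\rho$ there is a smooth foliation of $Z\times\mathbf C$ by leaves, among them $w=0$ and all sheets of $\Delta$, with the following properties.*

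*i) Every non-zero leaf has the form $L=cz^\alpha\exp g$. The exponent $\alpha=\alpha(L)\in[\alpha_{\min},\alpha_{\max}]$ depends continuously on $L$. The function $g$ and its first three derivatives with respect to $\log z$ are bounded by $\gamma$. The outermost leaves are $cz^{\alpha_{\min}}$, and the innermost ones are $cz^{\alpha_{\max}}$.*

*ii) There is a constant $K$, independent of $\rho$, such that $\alpha(L_1)>\alpha(L_2)$ implies $|L_1/L_2|\le K|z|^{\alpha(L_1)-\alpha(L_2)}$.*

*Proof:* Put $w_0=0$. A *cluster* is a class of indices $0,\dots,k$ for one of the equivalence relations $\operatorname{ord}(w_i-w_j)\ge s$. Let the centre $m_J$ of a cluster $J$ be $0$ if $0\in J$, and the mean of its members otherwise.

If $|J|>1$, let $s_J$ be the least order of a difference in $J$. The maximal proper subclusters $I$ of $J$ satisfy
$$m_I-m_J=z^{s_J}(a_I+o_I(z)),$$
with distinct numbers $a_I$ and with $o_I(z)\to0$. Choose a radial bump function $\chi$, equal to $1$ near $0$, whose translates to the $a_I$ have disjoint supports. Then choose $R$ large. We use four kinds of leaves.

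* For each $J$ with $|J|>1$ take $m_J+z^{s_J}\big(c+\sum_I\chi(c-a_I)o_I(z)\big)$, where $|c|\le R$ and all $|c-a_I|\ge1/R$.
* If the subcluster $I$ has one element, take $m_I+cz^{s_J}$ with $|c|\le1/R$.
* If $|I|>1$, take $m_I+cz^s$, where $(|c|,s)$ runs along a smooth curve from $(1/R,s_J)$ to $(R,s_I)$. On this curve $s$ is non-decreasing and constant near the ends, and $|c|$ has negative derivative wherever $s$ has derivative $0$. For small $\rho$ the radius $|c||z|^s$ is then strictly decreasing.
* On the outside take $cz^{\alpha_{\min}}$ with $|c|\geq R$.

For small $\rho$ these pieces fit together to a foliation, and the construction is invariant under deck transformations.

Suppose $0\in J$ and $0\notin I$. Then all leaves in the tube $|w-m_I|\le|z|^{s_J}/R$ have the form $a_Iz^{s_J}(1+O(1/R))$. Every other leaf is $cz^s(1+o(1))$. This bounds $g$, and Cauchy's estimates bound its derivatives after we shrink $\rho$.

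Finally, $|c|$ is bounded above except on the outermost leaves, and bounded below except on the innermost ones. This gives ii). □

By ii), leaves of comparable size at a point of $Z$ have nearly equal exponents when $\rho$ is small.

We now divide $w$ by $\varepsilon$, which does not affect the lemma. The reference parabola becomes $w=z^2$. Let $\sigma(z,w)=zL'/L$, where $L$ is the leaf through $(z,w)$. A *tangency* of a function $p$ is a point at which its graph touches a leaf. The tangencies are the zeros of $zp'-\sigma(z,p)\,p$. For a parabola $p=z^2+Az+C$ this function is
$$(2-\sigma)z^2+(1-\sigma)Az-\sigma C.\tag{4}$$

**Lemma 2.2.** *Let $p$ be a non-constant polynomial of degree at most two.*

*i) The tangencies of $p$ are isolated. If $p-L$ vanishes to order $m+1$, the corresponding zero has index $m$.*

*ii) Let $A,C$ be small. The parabola $z^2+Az+C$ has exactly two tangencies, counted with index, if $C\neq0$. It has one if $C=0\ne A$. A linear polynomial has at most one.*

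*iii) Near a parabola with two distinct tangencies, the two leaves are local coordinates on the $(A,C)$-plane. Each of them preserves the orientation on a curve where the other is constant.*

*Proof:* Let $y$ be an oriented local coordinate on the space of leaves. On the graph of $p$ we have $dy=\Lambda\big((p'-\sigma p/z)\,dz\big)$, where $\Lambda$ is a continuous family of orientation preserving real linear maps. So $y$ is quasiregular on the graph, and by Stoïlow's theorem it is a branched covering. Its local degree is the intersection number with the leaf. This gives i).

For ii), compare the winding numbers of $zp'-\sigma p$ on a circle near $|z|=\rho$ and on a tiny circle.

At a simple tangency $z$, a variation $\dot p=\dot Az+\dot C$ changes $y$ by $\Lambda(\dot p(z))$. Evaluations at two distinct points are independent, which proves iii). □

## 3. reduction to a plane of parabolas

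We use van Kampen's theorem in the form of [L1, section 1.4]. For a hypersurface which is finite over its base, the fundamental group of the complement is the free group of a generic vertical line modulo the braid monodromy. Part i) of the next lemma is due to Lönne [L2] for linear families.

**Lemma 3.1.** *Let $\Phi$ have an isolated singularity, and let $V$ be a finite dimensional space of polynomials spanning its Jacobian algebra. Let $\Phi_{s,t}$ be a holomorphic family with $\Phi_{0,0}=\Phi$. Suppose that $\Phi_{0,t}$ is Morse for all $t\ne0$ in a small closed disc $T$.*

*i) For generic small $b\in V$, the discriminant complement of $\Phi_{0,t}+b-u$ in $T\times\mathbf C$ has fundamental group $G(\Phi)$.*

*ii) Let $s$ be small. Suppose that $\Phi_{s,0}$ has a critical point with the Milnor number of $\Phi$, and that $\Phi_{s,t}$ is Morse for all $t\in T\setminus0$. Then the natural map $G(\Phi_{s,0})\to G(\Phi)$ is bijective.*

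*Proof:* The unfolding $\Phi_{s,t}+b-u$ is versal. By hypothesis its bifurcation set is finite over the $(s,b)$-space. Hence the fundamental group of the bifurcation complement is generated in any disc $T\times\{(s,b)\}$ which meets the bifurcation set transversally in smooth points. Such a disc carries the full braid monodromy, so the plane over it has group $G(\Phi)$.

The space $V$ alone is versal at all nearby points. By Sard's theorem the disc is therefore transversal for each fixed $s$ and generic $b$. For $s=0$ this is i). For ii), take $b$ so small that i) applies to $\Phi_{s,0}$ as well. Then one plane computes both groups. □

Let $\Pi$ be the plane of parabolas $p=z^2+Az+C$, and let $D\subset\Pi$ be the discriminant of the family $f-\varepsilon p$. Thus $p\in D$ if and only if $p=z^2$ or $p$ has a tangency on $\Delta$. Put $Q_R=\{|A|\le R,\ |C|\le R^2\}$, and let $G_0$ be the local fundamental group of $\Pi\setminus D$ at the origin $p=z^2$.

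**Proposition 3.2.** *Fix a small $R_0>0$, and let $\varepsilon$ be sufficiently small. Then $\pi_1(Q_R\setminus D)$ is independent of $R\in[R_0,\rho]$. The natural map $G_0\to G(f-\varepsilon z^2)$ is surjective, and $G(f)$ is the quotient of $\pi_1(Q_R\setminus D)$ by the normal closure of its kernel.*

*Proof:* By Lemma 2.2 ii), $f-tz$ is Morse for small $t\ne0$. Choose $\rho_1\ll R_0$. Choose a disc $T$ such that the critical points of $f-tz-\varepsilon z^2$, $t\in T$, have $|z|<\rho_1$.

Let $p\in D$ with $\varepsilon A\in T$. By (4) we have $|C|=O(\rho_1(|A|+\rho_1))$. If $|A|\ge R_0$, the middle term of (4) dominates on the circle $|z|=\sqrt{\rho_1R_0}$. Then $p$ has at most one tangency inside this circle. So there is no bifurcation for $|A|\ge R_0$, and $Q_R\setminus D$ has the same group as the discriminant complement over all of $T$.

By Lemma 3.1 i), this group becomes $G(f)$ after a small generic perturbation of the plane.

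A singular point of $D$ other than the origin comes from two simple tangencies or from one double tangency. It is a node or a cusp at which $\Pi$ is versal, so it is stable under the perturbation. Hence the perturbation changes the complement only in a small ball about the origin.

The function $f-\varepsilon(z^2+Az)$ is Morse near the origin for small $A\neq0$, by the next proof with $s=1$. So Lemma 3.1 i) shows that in this ball $G_0$ is replaced by its quotient $G(f-\varepsilon z^2)$. The claim follows from the Seifert–van Kampen theorem. □

The germ $f-\varepsilon z^2$ need not be stably right equivalent to $f_0$. Nevertheless the two groups agree. Let $\mathcal N$ be the set of small parabolas $(z-t)^2+u$ with $t\ne0$ and $|u|\le d^2|t|^2$, where $d>0$ is a small constant.

**Lemma 3.3.** *Each $p\in\mathcal N$ has a unique tangency $\nu(p)$ with $|z-t|<d|t|$. There is an isomorphism $G(f-\varepsilon z^2)\cong G(f_0)$ which on loops in $\mathcal N\setminus D$ is induced by $\nu$, followed by $(z,w)\mapsto f(\cdot,z)-\varepsilon w$.*

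*Proof:* For $s\in[0,1]$ put
$$\Phi_{s,t}(x,y)=f(x,t+sy)-\varepsilon y^2,$$
and let $D_s$ be the discriminant of $\Phi_{s,t}-\varepsilon u$ in the $(t,u)$-plane. Then $D_1=D$ and $D_0=\Delta$.

Since all $\alpha_j>2$, the germ $\Phi_{s,0}$ has Milnor number $k$. The $k$ critical points of $\Phi_{s,t}$ have $y=o(t)$ and $u=o(t^2)$, uniformly in $s$. For $s>0$ they correspond to tangencies of $p_s=u+(z-t)^2/s^2$ on $\Delta$.

For $(t,u)\in\mathcal N$, the term $zp_s'$ dominates $\sigma p_s$ on the circle $|z-t|=d|t|$. So $p_s$ has exactly one tangency $\nu_s(t,u)$ inside it. This point is continuous in $s$ and tends to $\nu_0(t,u)=(t,u)$ as $s\to0$.

It follows that $\Phi_{s,t}$ is Morse for $t\ne0$ in a disc independent of $s$, and that $\nu_s^{-1}(\Delta)=D_s$. Lemma 3.1 ii), applied along $[0,1]$, gives the isomorphism. Since $D_s$ moves by an isotopy in $\mathcal N$, a loop in $\mathcal N\setminus D_1$ can be carried along to $s=0$. The maps $\nu_s$ then provide the required homotopy. □

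## 4. slicing the plane

In this section two quantities are *near* each other if their difference tends to $0$ with $\gamma$ and $\rho$, uniformly for exponents in $[\alpha_{\min},\alpha_{\max}]$. Points of $Z$ are compared in the coordinate $\log z$.

For small $\eta\ne0$ let $L_\eta$ be the leaf through $(\eta,\eta^2)$. It is a sheet of $\Delta$ if and only if $\eta$ is an outer point. Put
$$\alpha=\alpha(L_\eta),\qquad\delta=\alpha-2,\qquad q=\delta/\alpha,\qquad v=w/z^2 .$$
On $L_\eta$ the function $\log v$ has derivative near $\delta$ with respect to $\log z$, so it is injective. Hence points with $\operatorname{Re}v>0$ have coordinates $(\eta,\xi)$, defined as follows. The point lies on $L_\eta$, with the principal value of $\log v$, and
$$v=\frac{1-q\xi}{\alpha-1}.$$
Its $z$-coordinate is near $\eta v^{1/\delta}$. Let $p(\eta,\xi)\in\Pi$ be the parabola which has a tangency at this point. Its coefficients are $A=z(\sigma v-2)$ and $C=z^2(1-(\sigma-1)v)$.

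Consider first the *model*, in which all leaves are $cz^\alpha$ and $\kappa=\mathrm{id}$. By (4) the second tangency of $p(\eta,\xi)$ lies at $\xi z$. For $q<|\xi|<1/q$ it has coordinates $(\eta',1/\xi)$, where $\log(\eta'/\eta)$ equals
$$\lambda_\alpha(\xi)=\log\xi+\frac1\delta\log\frac{1-q\xi}{1-q/\xi}\ \in\ \mathbf C/2\pi i\mathbf Z .$$
A direct calculation gives
$$\xi\lambda_\alpha'(\xi)=\frac{(1+q)(2-\xi-1/\xi)}{2(1-q\xi)(1-q/\xi)}.$$
We read off three facts.

* The only critical point is $\xi=1$, and it has local degree $3$.
* The unit circle is mapped homeomorphically onto $i\mathbf R/2\pi i\mathbf Z$. Away from $\xi=1$ we have $\operatorname{Re}\lambda_\alpha<0$ just inside the circle.
* The interval $(q,1]$ is mapped onto $[0,\infty)$, and $[1,1/q)$ onto $(-\infty,0]$.

In general, let $\eta'$ be the first coordinate of the second tangency of $p(\eta,\xi)$. We call it the *partner*, and we put $\lambda(\eta,\xi)=\log(\kappa(\eta')/\kappa(\eta))$.

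Fix $\xi_1<1/q$ close to $1/q$, before $\gamma$ is chosen. Let $U$ be a compact neighbourhood, inside the annulus $q<|\xi|<1/q$, of the union of the unit circle and $[1,\xi_1]$.

**Lemma 4.1.** *On $U$ we have $\lambda(\eta,\cdot)=\lambda_\alpha\circ\Theta_\eta$, where $\Theta_\eta$ is an embedding near the identity which depends continuously on $\eta$.*

*Proof:* We work on a slightly larger set than $U$. On small discs about $z$ and $\xi z$ the values of $p$ are comparable to $z^2$. By Lemma 2.1 ii), the leaves met there have exponents near $\alpha$. By homotopy invariance of the index, the two tangencies are near $z$ and $\xi z$. So $\lambda$ is near $\lambda_\alpha$.

The tangency at $z$ is double if and only if $L_\eta''(z)=2$. By Rouché's theorem this happens at exactly one point $\xi_0$, which is near $1$. Elsewhere $p$ depends immersively on $\xi$, and Lemma 2.2 iii) shows that $\lambda$ is an orientation preserving local homeomorphism.

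In a small disc about $1$, the only zero of $\lambda$ is $\xi_0$. Otherwise $p-L_\eta$ would have two double zeros in a small disc on which its third derivative is almost constant and non-zero. Thus $\lambda$ has winding number $3$ about $\xi_0$, and it has a continuous cube root there.

Consequently $\lambda_\alpha^{-1}\circ\lambda$ has a continuous branch $\Theta_\eta$ near the identity. This branch has degree one and is an orientation preserving local homeomorphism off $\xi_0$. Hence it is injective on $U$. □

The *slice* $S_\eta$ consists of the parabolas $p(\eta,\xi)$ with $\xi$ in the closed Jordan domain bounded by $\Theta_\eta^{-1}(|\xi|=1)$.

**Proposition 4.2.**

*i) The slices are discs which fill a punctured neighbourhood of the origin in $\Pi$. The partner maps the oriented boundary $\partial S_\eta$ homeomorphically onto the circle of height $h(\eta)$. The point of $\partial S_\eta$ with partner $\eta'$ coincides with the point of $\partial S_{\eta'}$ with partner $\eta$. There are no other coincidences.*

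*ii) Near a boundary point of $S_\eta$ with partner $\eta$, there are topological coordinates $(m,s^2)$ on $\Pi$ such that the two tangencies have $\log\kappa(\eta)=m-s^3$ and $\log\kappa(\eta')=m+s^3$. The parabola belongs to $S_\eta$ if $\operatorname{Re}s\ge0$.*

*iii) If $\eta$ is an outer point, then $S_\eta\subset D$. Otherwise $S_\eta\cap D$ is a finite set of* punctures*, which move continuously with $\eta$ and do not collide. A puncture lies on $\partial S_\eta$ if and only if the partner is an outer point. In that case it enters the slice as $h(\eta)$ increases.*

*Proof:* Let $W$ be the closed domain in the $(z,w)$-plane formed by the points $(\eta,\xi)$ in the definition of the slices. Let $\iota$ exchange the two tangencies of a parabola. The statement on the partner follows from Lemma 4.1.

We claim that $\iota$ preserves $\partial W$. If $(\eta,\xi)\in\partial W$, then $\iota(\eta,\xi)=(\eta',\xi')$ has purely imaginary $\lambda$, and $\xi'$ is near $1/\xi$. Close to $1$, the set $\{\operatorname{Re}\lambda_\alpha=0\}\setminus\{1\}$ has six branches, two of which lie on the unit circle. Away from $1$, the unit circle is its only nearby branch. The boundary of the slice without $\xi_0$ is connected. So $\Theta_{\eta'}(\xi')$ stays on the unit circle, which proves the claim.

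Each slice contains one parabola with $C=0$, by Rouché's theorem. Remove the corresponding points from the interior of $W$. The rest is connected, and its image under $\iota$ misses $\partial W$. As $C\to0$ the second tangency has $v\to\infty$. Hence this image lies outside $W$.

So the quotient of $W$ by $\iota|_{\partial W}$ is a $4$-manifold which injects into $\Pi$. Its image is open by invariance of domain. On this image $|A|+|C|^{1/2}$ is comparable to $h(\eta)$, so it is also closed in a punctured neighbourhood of the origin. This proves i).

For ii), let $s$ be the cube root of $\lambda/2$ which is positive where $\Theta_\eta$ is real and less than $1$. Put $m=\log\kappa(\eta)+s^3$. By Lemma 4.1, $(m,s)$ are coordinates on the $(z,w)$-plane, and $W$ is given by $\operatorname{Re}s\ge0$. The involution $\iota$ fixes $m$, changes the sign of $s^3$ and preserves $\partial W$. So it is $(m,s)\mapsto(m,-s)$.

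If $\eta$ is not an outer point, the punctures are the parabolas whose second tangency lies on $\Delta$. Now iii) follows from Lemma 2.2 iii) and from the sign of $\operatorname{Re}\lambda_\alpha$ inside the unit circle. □

Thus the height is a function on $\Pi$ near the origin. We write $\Pi_h$ for the set of parabolas of height at most $h$, the origin included. The boundaries of all slices of a given height form a Möbius band, namely the set of unordered pairs of angles.

We need a distinguished arc in each slice.

**Lemma 4.3.** *Let $\eta,\eta'$ lie on one ray, with $h(\eta)\le h(\eta')$. There is a parabola $P(\eta,\eta')\in S_\eta$ with partner $\eta'$, depending continuously on the pair. For $\eta'=\eta$ it is the boundary point with partner $\eta$, and otherwise it is an interior point. For $\eta'$ close to $\eta$ it has $s\ge0$ in the coordinates of Proposition 4.2 ii).*

*Proof:* Fix $\eta'$. We lift the negative real axis under $\lambda(\eta',\cdot)$, beginning with the arc $\Theta_{\eta'}^{-1}([1,\xi_1])$. We must show that the lift can be continued indefinitely.

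Beyond this arc $v$ is small, and $p$ is close to the parabola with a double root at $z$. Let $\sigma_*$ be the value of $\sigma$ at the second tangency. By (4), that tangency is close to $z\sigma_*/(\sigma_*-2)$, and its $v$-coordinate is close to $4/\sigma_*^2$. Both $\sigma_*/(\sigma_*-2)$ and $4/\sigma_*^2$ are near positive reals in a fixed compact range. Therefore
$$\lambda=\delta^{-1}\log v+(\text{bounded real term})+(\text{small term}).$$
So along the lift $v$ stays small, $|\arg v|<\pi/4$, and $v$ does not reach $0$ in finite time. As $\lambda$ is a local homeomorphism there, the lift exists for all times.

After its initial point the lift lies outside $W$. So the other tangency lies in the interior of $W$. Its first coordinate $\eta$ runs down the ray from $\eta'$ to $0$. □

For fixed $\eta$ the map $P(\eta,\cdot)$ is injective, since $\eta'$ is the partner. If $\eta$ is not an outer point, this arc meets $D$ exactly where $\eta'$ is an outer point.

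We next describe the slices of height $z_0$. By Proposition 4.2 iii), $\pi_1(\Pi_{z_0}\setminus D)=G_0$. By Proposition 3.2 and Lemma 3.3, this group maps onto $G(f_0)$.

**Lemma 4.4.** *For $|\eta|=z_0$, the punctured slice $S_\eta$ can be identified with the disc $|w|\le|\eta|^2$ over $\eta$, punctured at $\Delta$. The identification is continuous in $\eta$ and compatible with orientations and with the maps to $G(f_0)$. It takes $P(\eta,\eta')$ to $L_{\eta'}(\eta)$. If $\eta$ has angle $\theta_i$, it takes the arc $P(\eta,[\eta,\omega_i])$ to the arc which defines $e_i$.*

*Proof:* At this height $\kappa=\mathrm{id}$, and all leaves on which $v$ is not very small are outermost ones. So the slice agrees with the model outside a small disc $S'\subset\mathcal N$ about $\xi=q$. This disc contains all the punctures. Outside it, the arc $P(\eta,\cdot)$ is a segment of $(q,1]$.

On $S'$ the second tangency is $\nu$. Slide it along its leaf to the line over $\eta$. The resulting map is an orientation preserving local homeomorphism by Lemma 2.2 iii), and it has degree one on the boundary. So it is a homeomorphism onto a disc which contains all sheets. Extend it over the remaining annulus, taking the real segment to the radial segment which ends at $\eta^2$. Compatibility with the maps to $G(f_0)$ is Lemma 3.3.

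Finally, trivialize the $w$-lines over the ray by means of the foliation. The sheets become stationary, and the point $z^2$ traces the simple arc $\eta'\mapsto L_{\eta'}(\eta)$. This arc is therefore the transported segment of section 1. □

## 5. passing an outer point

In each slice $S_\eta$ we take as base point the boundary point whose partner has a slightly larger angle than $\eta$.

Let $\omega$ be an outer point, and let $h_-<h(\omega)<h_+$ be close to $h(\omega)$. Let $\eta$ be the point of height $h_-$ on the ray of $\omega$. Cut $S_\eta$ along the arc $P(\eta,[\eta,\omega])$, which ends at a puncture. We introduce

* the fundamental group $H$ of the cut slice minus its punctures;
* the meridian $e$ of the end point of the arc, reached along the side of the base point;
* the meridian $b$ of $S_\omega\subset D$ traced by the base point when $\eta$ encircles $\omega$.

**Proposition 5.1.** *The group $\pi_1(\Pi_h\setminus D)$ changes only at the heights of outer points. The group at $h_+$ is obtained from the group at $h_-$ by adding the generator $b$ and the relations*
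$$beb=ebe,\qquad[b,H]=1.$$

*Proof:* Over an interval of heights without outer points, no puncture meets the boundary of a slice. So we can trivialize the punctured slices along the rays, keeping the angle of the partner fixed on the boundary. This respects the gluing in Proposition 4.2 i) and proves the first claim.

Now consider the shell $h_-\le h\le h_+$. We build a neighbourhood $N=N_0\cup N_1$ of $S_\omega$ in the shell.

Use the coordinates of Proposition 4.2 ii), translated so that $\log\kappa(\omega)=0$. Then $D$ is the cusp $m^2=s^6$, and the logarithm of the height is $\operatorname{Re}(m-s^3)$ for $\operatorname{Re}s\geq0$. Fix a small $s_0$ and take the shell much thinner than $s_0^3$. Let $N_0$ be the part of the shell with
$$|s|\le s_0,\qquad|\operatorname{Im}m|\le3s_0^3 .$$

The set $N_0$ is preserved by the contractions $(m,s)\mapsto(c^3m,cs)$, $0<c\le1$. So $\pi_1(N_0\setminus D)$ is the local group of the cusp. On a line with fixed small $s>0$, the point $m=s^3$ belongs to $S_\omega$, and the point $m=-s^3$ is the end of the arc. Their meridians along the segment between them are $b$ and $e$. Hence
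$$\pi_1(N_0\setminus D)=\langle e,b\mid beb=ebe\rangle .$$

Let $N_1$ be a thin neighbourhood of the rest of $S_\omega$. It includes the collar in which this sheet of $D$ continues beyond $\partial S_\omega$. That collar accounts for the new punctures which enter the slices above $h(\omega)$.

By Lemma 2.2 iii), $N_1$ is a product of a transversal disc with the prolonged $S_\omega\setminus N_0$. In this product, $D$ consists of the zero section and of one fibre for each puncture of the cut slice. So $\pi_1(N_1\setminus D)=H\times\langle b\rangle$. The intersection $(N_0\cap N_1)\setminus D$ has group $\langle b\rangle$. Thus
$$\pi_1(N\setminus D)=\langle H,e,b\mid beb=ebe,\ [b,H]=1\rangle .$$

Outside $N$ no puncture meets the boundary of a slice, so there $D$ is a product in the direction of the height. Hence $\Pi_{h_+}\setminus D$ deformation retracts onto $(\Pi_{h_-}\cup N)\setminus D$.

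The sets $\Pi_{h_-}$ and $N$ meet in a $3$-ball about $S_\eta$. From this ball $D$ removes a family of parallel strands, one for each puncture. The group of the remainder is $H*\langle e\rangle$. The Seifert–van Kampen theorem gives the claim. □

## 6. conclusion

*Proof of the Main Theorem:* The sets $\Pi_h$ and $Q_R$ contain each other up to bounded factors in $h$ and $R$. Their groups are constant for $h$ above all outer points and for $R\ge R_0$, respectively. So these stable groups agree. By Proposition 3.2, Lemma 3.3 and Proposition 5.1, we obtain $G(f)$ from $G(f_0)$ by passing the outer points in the order of their heights.

As global base point we take that of $S_{z_0}$. We connect it to the ray of $\omega_i$ through the base points of the slices, following the path of section 1. Let $b_i$ and $H_i$ be the meridian and the subgroup which Proposition 5.1 attaches to $\omega_i$.

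*The braid relation.* By Lemma 4.3, the arcs $P(\eta,[\eta,\omega_i])$ form a continuous family as $\eta$ moves down the ray. They meet $D$ only in their end points. By Lemma 4.4, the meridian of the end point is $e_i$. This gives (1).

*The subgroup $H_i$.* At height $z_0$ the group of the cut slice is generated by $e_{i1},\dots,e_{i,k-1}$. Indeed, the base point lies just after the foot of the arc on the oriented boundary, so the arc comes last in a geometric basis. This gives (2).

As $\eta$ rises, one puncture enters the cut slice for each $\omega_j$ with $h(\omega_j)<h(\omega_i)$. It enters at the boundary point with partner $\omega_j$. So we need one more generator $n_{ij}$ of $H_i$ for each such $j$. We may change it by conjugation with elements already obtained. Hence we may define $n_{ij}$ by the following path.

At height $z_0$, go through base points to the slice of angle $\theta_i$. Then go counterclockwise along its boundary until the partner has angle $\theta_j$. Call this path $\beta_{ij}$. Next go up through the boundary points with the pair of angles $\{\theta_i,\theta_j\}$, and encircle $S_{\omega_j}$ at the height of $\omega_j$.

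The ascending part also lies in the slices over the ray of $\omega_j$. If we replace $\beta_{ij}$ by $\beta_{ji}$, the whole path runs in the cut slices belonging to $\omega_j$. The resulting meridian is conjugate to $b_j$ by an element of $H_j$, so it equals $b_j$. Therefore
$$n_{ij}=g\,b_j\,g^{-1},\qquad g=\beta_{ij}\beta_{ji}^{-1}.$$

The loop $g$ lies in the Möbius band of height $z_0$. A loop in this band is determined by the total change in the sum of the two angles. The boundary of a slice has total change $2\pi$, and it represents $\tau$.

For $i<j$, the path $\beta_{ij}$ ends at the sum $\theta_i+\theta_j$, while $\beta_{ji}$ ends at $\theta_j+\theta_i+2\pi$. So $g=\tau^{-1}$ for $i<j$, and likewise $g=\tau$ for $i>j$. In both cases $[b_i,n_{ij}]=1$ is the relation (3) for the pair $\{i,j\}$. Each pair occurs exactly once, so the presentation is proved.

*The geometric basis.* After a slight change of $\kappa$, no two $\theta_i$ differ by $\pi$. Let $\Gamma$ be the surface formed by the boundary points of slices with opposite angles.

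Above height $z_0$, both $\Gamma$ and the line $A=0$ lie where $\xi$ is near $-1$. There $\eta$ and $\eta'$ are local coordinates, and $D$ is the locus where one of them is an outer point. Both surfaces are graphs of free involutions near $\eta\mapsto-\eta$, and they agree at height $z_0$.

Comparing their double covers by the $\eta$-plane, we see that the two involutions are conjugate by a homeomorphism near the identity. Such a homeomorphism is joined to the identity by a small isotopy [EK]. So the line can be moved into $\Gamma$ through surfaces transversal to $D$. In general position these surfaces miss the nodes.

A generic line $A=\mathrm{const}$ close to $A=0$ is the line of critical values of a Morsification. By Lemma 3.3, its part inside $\Pi_{z_0}$ contributes a geometric basis $a=(a_1,\dots,a_k)$ of $F$. Its outer part can be read off on $\Gamma$.

On $\Gamma$ we use radial paths. By the computation in the Möbius band, their meridians are $b_i$ for $\theta_i<\pi$ and $\tau^{-1}b_j\tau$ for $\theta_j>\pi$. Ordered by their angles modulo $\pi$ and followed by $a$, they form a geometric basis.

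Let $B'$ and $B''$ be the lists of the $b_i$ with $\theta_i<\pi$ and with $\theta_i>\pi$. By (3), the meridians of the first kind commute with those of the second kind. So Hurwitz moves lead to
$$(\tau^{-1}B''\tau,\ B',\ a),\quad\text{and then to}\quad(\tau^{-1}B''\tau,\ a,\ \tau^{-1}B'\tau).$$
Conjugate by $\tau$, and note that $\tau a\tau^{-1}$ is Hurwitz equivalent to $a$. We obtain $(B'',a,B')$. A cyclic permutation is a Hurwitz equivalence up to conjugation, so we arrive at $(B',B'',a)$. □

## 7. consequences

*Proof of Theorem A:* If $\mu=1$, then $G(f)=\mathbf Z$. Otherwise, by the splitting lemma and Lemma 1.2, we may assume that $f$ is prepared. We use induction on the number of variables.

Any two Morsifications of $f_0$ are joined by a path of Morsifications. So the generators of $G(f_0)$ given by induction come, up to an inner automorphism, from a geometric basis of $F$. The Main Theorem adds $r$ generators, $r$ braid relations and $r(k-1)+\binom r2$ commutation relations. Since
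$$\binom k2+rk+\binom r2=\binom\mu2,$$
the count follows. □

In the next two cases the elements $e_i$ have a closed form. For a geometric basis $a_1,\dots,a_k$ and an index $j$, put
$$a_{jl}=a_l\quad(l<j),\qquad a_{jl}=a_ja_{l+1}a_j^{-1}\quad(j\le l<k).$$
Then $a_{j1},\dots,a_{j,k-1},a_j$ is again a geometric basis.

**Corollary 7.1.** *Let $g$ be any isolated singularity, let $a_1,\dots,a_k\in G(g)$ be the image of any geometric basis, and put $\tau=a_1\cdots a_k$. For $N\ge3$ the group $G(g+z^N)$ is obtained from $G(g)$ by adding generators $b_{mj}$, with $1\le m\le N-2$ and $1\le j\le k$, and the relations*
$$b_{mj}a_jb_{mj}=a_jb_{mj}a_j,\qquad[b_{mj},a_{jl}]=1\quad(l<k),$$
$$[b_{mj},\tau^{-1}b_{m'j'}\tau]=1\quad\text{for }(m,j)<(m',j')\text{ in lexicographic order}.$$

*Proof:* Prepare $g+z^N$ as in Lemma 1.2. The outer points form $N-2$ groups of $k$ points, lying in tiny discs about the roots of $z^{N-2}=\varepsilon$. The map $\eta\mapsto L_\eta$ takes each disc homeomorphically onto a disc containing all sheets.

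Inside these discs $\kappa$ is arbitrary. So we can make the $k$ rays correspond to any prescribed geometric basis of $F$. We choose $a_1,\dots,a_k$ in every disc. □

By the last statement of the Main Theorem, the corollary can be iterated. This presents the groups of all functions $g(x)+z_1^{N_1}+\dots+z_s^{N_s}$ in terms of $G(g)$. Brieskorn–Pham polynomials are the case in which $g$ has no variables.

**Example 7.2:** For $x^3+z^3$ we have $k=r=2$, $G(g)=\mathrm{Br}_3$ and $\tau=a_1a_2$. Write $b_j$ for $b_{1j}$. The relations say that the three elements $b_1$, $\tau^{-1}b_2\tau$ and $a_1a_2a_1^{-1}$ commute with each other, and that each satisfies the braid relation with $a_1$. This is the Artin group of type $D_4$.

**Corollary 7.3.** *Suppose that all $\alpha_j$ equal one number $\alpha>2$. Then there is a geometric basis $a_1,\dots,a_k$ such that the Main Theorem holds with $r=k(\alpha-2)$ and*
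$$e_i=\tau^{-m}a_j\tau^m,\qquad e_{il}=\tau^{-m}a_{jl}\tau^m\qquad\text{for } i=j+mk,\ 1\le j\le k .$$

*Proof:* Prepare $f$ by a term of high order, and trivialize the $w$-lines over $0\le\theta<2\pi$ by the foliation. The sheets become stationary. The base point turns clockwise about them through the angle $(\alpha-2)\theta$, and the rays become almost radial paths leading inwards.

Choose $\kappa$ so that the same $k$ paths are used in each turn. The first turn gives a geometric basis $a_1,\dots,a_k$. Each further turn precedes these paths by $\tau^{-1}$. □

This applies to every weighted homogeneous singularity of degree $1$ that has a coordinate $z$ of weight less than $\frac12$ for which $f|_{z=0}$ has an isolated singularity. In particular it applies to all homogeneous isolated singularities of degree at least $3$.

For a plane curve germ of multiplicity $m\geq3$ and a generic coordinate $z$, one application of the Main Theorem suffices. Here $G(f_0)=\mathrm{Br}_m$, and the $e_i$ are the half twists at the vertical tangents of the curve $f=\varepsilon z^2$.

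**Remark 7.4:** To iterate the Main Theorem for a general $f$, one has to express the $e_i$ and $e_{il}$ in the generators found at the previous step. This requires the braid which relates two Morsifications of $f_0$, just as Gabrielov's method does for intersection matrices.

Our argument determines the fundamental group. It does not determine the braid monodromy group, which [L1] also computes for Brieskorn–Pham polynomials. Nor does it decide the conjecture of [L1] that the relations can be read off a Dynkin diagram alone.
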